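# Matrix product ferrimagnets: classification and exact isotropic parent Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all injective, translationally invariant matrix product (MP) states with a definite total spin. They are given by the construction of Kolezhuk, Mikeska and Yamamoto, extended by a shift attached to each bond multiplet. We then prove that every such state with spin $jL>0$ on a long ring of $L$ cells generates the whole ground space of an explicit isotropic finite-range Hamiltonian. This Hamiltonian has a magnetization plateau, and its gap is bounded above and below by constants times $L^{-2}$. The variational state of the chain with spins $1$ and $\frac12$ thereby becomes an exact ground state. The same properties follow for the nearest-neighbor ferromagnetic AKLT chain with any spin $S\ge\frac72$.

---

Matrix product (MP) states grew out of the valence bond states of Affleck, Kennedy, Lieb and Tasaki (AKLT) [1]. For singlets their theory is complete in two respects: all rotationally invariant injective MP states are known [2], and each is the unique gapped ground state of an isotropic finite-range Hamiltonian [3,4]. Kolezhuk, Mikeska and Yamamoto (KMY) [5] constructed MP states whose total spin is proportional to the length, and used them as a variational ansatz for the Heisenberg chain with spins $1$ and $\frac12$. A version with several bond multiplets is given in Ref. [6].

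To our knowledge, neither result has been established for these ferrimagnetic states. The known criterion for MP eigenstates [7] concerns sums of local operators, and the squared total spin is not one. The usual parent Hamiltonian breaks rotational symmetry. An isotropic one must be gapless, and general results on gapless frustration-free chains bound the gap only from above [8]. Even for partially magnetized valence bond states [9], uniqueness of the ground multiplet of the isotropic model has rested on numerical evidence [10].

In this paper we settle both questions for all injective MP states. Theorem 1 gives the classification. Theorem 2 gives the parent Hamiltonian and shows that it has the two features found numerically in the Heisenberg ferrimagnet [11]: gapless excitations that lower the spin, and gapped ones that raise it.

***Matrix states with definite total spin.*** A cell consists of finitely many spins. Let $g$ be a $D\times D$ matrix whose entries are states of one cell, and put

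$$g^n=g_1g_2\cdots g_n,\qquad \Gamma_n(M)={\rm Tr}(Mg^n),\qquad \Omega_L={\rm Tr}\,g^L .$$

Let $G_n$ be the span of the entries of $g^n$. We assume that $g$ is *injective*: these $D^2$ entries are linearly independent for $n\ge n_0$. For an interval $I$, let $P_I$ project onto the corresponding space $G_{|I|}$, and put $Q_I=1-P_I$. The symbol $\mathbf S$ denotes the total spin of the cells under consideration. Positive constants $c,C$ may change from line to line and never depend on $L$.

We normalize the transfer matrix to spectral radius one and use four standard facts [3,4,12].

- **(F1)** $c\|M\|\le\|\Gamma_n(M)\|\le C\|M\|$, uniformly in $n\ge n_0$.
- **(F2)** If $O$ acts inside $I$ at distance at least $d$ from its ends, then $\|P_IOP_I-\omega(O)P_I\|\le Ce^{-cd}\|O\|$. Here $\omega$ is the MP state of the infinite chain.
- **(F3)** Let $H^0$ be the sum of the $Q_I$ with $|I|=2n_0$. Its terms inside any longer open interval $I'$ add up to at least $cQ_{I'}$. On a long ring, $H^0\ge c$ on the orthogonal complement of $\Omega_L$.
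- **(F4)** Injective matrices that give proportional states for all $L$ agree up to a similarity transformation and a factor.

Divide the bond space into multiplets $\alpha$ of spin $s_\alpha$, and attach to each a *shift* $\kappa_\alpha\in\{0,\frac12,1,\dots\}$. Define the blocks of $g$ by

$$g_{\alpha\beta}=\sum_{k\lambda}c^{k\lambda}_{\alpha\beta}\sum_{q\mu}\langle j_{\alpha\beta}\,j_{\alpha\beta}|kq,\lambda\mu\rangle\,T^{kq}_{\alpha\beta}\,|\psi_{\lambda\mu}\rangle,\qquad j_{\alpha\beta}=j+\kappa_\alpha-\kappa_\beta. \tag{1}$$

Here $T^{kq}_{\alpha\beta}$ are rectangular irreducible tensors, $\lambda$ runs over the multiplets of the cell, and blocks with $j_{\alpha\beta}<0$ vanish. Each block is thus a highest-weight vector of "hyperspin" $j_{\alpha\beta}$ under joint rotations of the bonds and the cell. The ansatz of Refs. [5,6] is the case of zero shifts.

Let $\mathbf s$ be the bond spin, and put $X=s^+$ and $Z=s^z-\kappa$. Then (1) is equivalent to

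$$S^+g=-[X,g],\qquad S^zg=jg-[Z,g]. \tag{2}$$

**Theorem 1.** *Let $g$ be injective. The state $\Omega_L$ is an eigenstate of $\mathbf S^2$ for infinitely many $L$ if and only if $g$ has the form (1) after a spin rotation and a change of bond basis. In that case the rotated state has total spin and $z$-projection $jL$ for all $L\ge n_0$.*

*Proof.* The commutators in (2) cancel under the trace, which proves sufficiency.

Conversely, take $n,n'\ge n_0$ and vectors $f\perp G_n$, $f'\perp G_{n'}$. Place them on two intervals of a long ring, separated by at least $n_0$ cells on both sides, and contract the eigenvalue equation with them. Only the terms of $\mathbf S^2$ with one spin operator in each interval survive. By injectivity, the two remaining stretches can be contracted to arbitrary matrices. Hence

$$\sum_{a=x,y,z}\langle f|S^av\rangle\langle f'|S^av'\rangle=0\qquad(v\in G_n,\ v'\in G_{n'}).$$

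The vectors $\langle f|\mathbf Sv\rangle$, for all $n,f,v$, therefore span a null subspace of $\mathbb C^3$. Such a subspace has dimension at most one, and a rotation moves it into the line through $(1,i,0)$. After this rotation, $S^z$ and $S^+$ leave every $G_n$ with $n\ge n_0$ invariant.

Let $T$ be either operator. Then $Tg^n=\theta_n(g^n)$ for a linear map $\theta_n$ on matrices, and

$$\theta_{n+n'}(MM')=\theta_n(M)M'+M\theta_{n'}(M').$$

Setting either argument equal to $1$ shows that $\theta_n(1)$ is a scalar $c_n$ and that $\theta_n-c_n$ is a derivation independent of $n$. Derivations of a matrix algebra are commutators. Comparing $n$ with $n+1$ cells gives $Tg=\mu g-[Y,g]$ for some number $\mu$ and matrix $Y$.

For $T=S^+$, nilpotency forces $\mu=0$, so (2) holds with some $X,Z,j$. The relation $[S^z,S^+]=S^+$ gives $[Z,X]=X$ after a constant is added to $X$. Moreover,

$$S^+\Gamma_n(M)=\Gamma_n([X,M]),\qquad (S^z-jn)\Gamma_n(M)=\Gamma_n([Z,M]). \tag{3}$$

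The second equation shows that $Z$ is diagonalizable with integer-spaced eigenvalues. Since $X$ raises $Z$ by one, it has a Jordan basis of eigenvectors of $Z$. After rescaling, a Jordan chain of length $2s_\alpha+1$ carries $X=s^+$ and $Z=s^z-\kappa_\alpha$. Adding a constant to $Z$ makes all $2\kappa_\alpha$ nonnegative integers. ∎

For $j=0$, injectivity forces equal shifts, and we recover Ref. [2]. For $j>0$ the shifts are needed. On a ladder with two spins $1$ per rung, take

$$g=\begin{pmatrix}|\psi_{11}\rangle&|\psi_{00}\rangle\\ |\psi_{22}\rangle&0\end{pmatrix}.$$

This matrix is injective with $n_0=2$, and has $j=1$, $X=0$ and nonscalar $Z$. Equation (2) determines $X$ and $Z$ up to constants. By (F4), no injective unshifted matrix of any size gives this state.

The shifts can be removed at the price of a larger, noninjective matrix. For a spinor $z=(\xi,\eta)$, let $g_{\alpha\beta}(z)$ be the coherent state of the hyperspin multiplet of $g_{\alpha\beta}$. It is a homogeneous polynomial of degree $2j_{\alpha\beta}$, with $g(1,0)=g$. We may regard it as a symmetric multilinear function of $2j_{\alpha\beta}$ spinors.

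Attach to the multiplet $\alpha$ a queue of $2\kappa_\alpha$ auxiliary spins $\frac12$. In each cell, append $2j$ copies of $z$ to the queue and feed its first $2j_{\alpha\beta}$ entries into $g_{\alpha\beta}$, leaving $2\kappa_\beta$. The resulting matrix is covariant and of degree $2j$ throughout, so it is unshifted. For $jL\ge\max\kappa_\alpha$ the final queue contains only copies of $z$, and the trace is unchanged. Thus the KMY construction reaches every state in Theorem 1 once noninjective matrices are admitted.

***Isotropic parent Hamiltonians.*** From now on $g$ is injective, has the form (1), and $j>0$. Let $W_n$ be the span of all rotations of $G_n$. Let $h_n$ project onto $W_n^\perp$, and let $H_n$ be the sum of the $L$ translates of $h_n$ on the ring.

The space $W_n$ is spanned by the coefficients of the entries of $g(z)^n$. These entries have degrees $d_{\alpha\beta}=2(jn+\kappa_\alpha-\kappa_\beta)$. Call $n$ *regular* if all $d_{\alpha\beta}\ge1$ and the coefficients of all monomials of these degrees are linearly independent. Lemma 1 below shows that every large $n$ is regular.

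**Theorem 2.** *Let $m$ be regular and $H=H_{2m}$. There are $c,C>0$ such that the following hold for all large $L$.*

*(a) The ground space of $H$ is the single multiplet of spin $jL$ containing $\Omega_L$.*

*(b) A normalized state of total spin $J$ orthogonal to this multiplet has energy*

$$E\ge c\,\frac{jL-J}{L^2}\quad(J<jL),\qquad E\ge c\,(1+J-jL)\quad(J\ge jL). \tag{4}$$

*(c) The gap of $H$ lies between $cL^{-2}$ and $CL^{-2}$.*

*(d) For a field $0<b\le c$, the unique ground state of $H-bS^z$ is $\Omega_L$, and the gap equals $b$.*

The same conclusions then hold for any isotropic $H'$ with $cH\le H'\le CH$.

For regular $n$, let $\mathcal P_n$ be the space of polynomial matrices with degrees $d_{\alpha\beta}$. Each vector of $W_n$ is obtained by applying a unique linear functional on $\mathcal P_n$ to $g(z)^n$. For polynomial descriptions of frustration-free ferromagnets, see also Ref. [13]. Until $n$ is fixed, a dependence of constants on $n$ is shown by a subscript.

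**Lemma 1.** *Every large $n$ is regular, and $W_n$ then consists of $D^2$ multiplets with spins $jn+O(1)$. If $\Lambda$ projects onto their highest-weight vectors, then*

$$\|\Lambda-P_{[1,n]}\|\le Cn^{-1/2},\qquad \|S^+v\|^2\ge cn\,\|(1-\Lambda)v\|^2\quad(v\in W_n). \tag{5}$$

*Proof.* The space $W_n$ is an equivariant image of $\bigoplus_{\alpha\beta}s_\alpha\otimes s_\beta\otimes\frac12d_{\alpha\beta}$. For large $n$ this sum has $D^2$ multiplets, with spins $jn+O(1)$. The second bound follows from $(J-M)(J+M+1)\ge2J$ for $-J\le M<J$.

By (3) and (F1), $S^+$ is bounded on $G_n$ uniformly in $n$. Hence $\|(1-\Lambda)v\|\le Cn^{-1/2}\|v\|$ on $G_n$, and $\Lambda$ is injective there. All $D^2$ multiplets are therefore present, which is regularity. The two projectors have equal rank, and the first bound follows. ∎

**Lemma 2.** *For each $n$ and all large $L$, $H_n\le C_nH$.*

*Proof.* Take $k\ge2$ blocks of length $m$ and a vector that lies in $W_{2m}$ on each adjacent pair. It is a multilinear functional on $\mathcal P_m^{\,k}$ that depends on adjacent arguments only through their product.

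Evaluate it on matrix units multiplied by monomials. It vanishes unless adjacent matrix indices match. Each inner index can be changed to $1$ by redistributing the two adjacent monomials. Since all degrees are positive, the letters $\xi,\eta$ can then be permuted freely by exchanges between neighbors. The value thus depends only on the total product, so the vector lies in $W_{km}$.

In finite dimension, this inclusion of kernels bounds $h_{km}$ by a multiple of the sum of the $h_{2m}$ inside the interval. Finally, $h_n\le h_{km}$ for $n\le km$. ∎

We also use an elementary inequality. Let $G\subset W$ be subspaces. Suppose a Hermitian operator $A$ annihilates $G$ and has expectation at least $a>0$ on unit vectors of $W\ominus G$. Estimating the cross terms by the Cauchy–Schwarz inequality gives

$$A+C_A(1-P_W)\ge\tfrac a2(1-P_G). \tag{6}$$

***Excitations that do not lower the spin.*** Put $N=jL-S^z$. We prove that, on long rings,

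$$N\le CH^0,\qquad H+c_1N\ge c_2H^0 \tag{7}$$

with $c_1,c_2>0$. Applied to a highest-weight state, the second inequality and (F3) give (4) for $J\ge jL$.

A sum of local operators that annihilates a state need not be a sum of *Hermitian* local annihilators [14]. We therefore use a decomposition with exponential tails, in the spirit of Ref. [15].

By injectivity there are operators $K_X,K_Z$ on $n_0$ cells with $K_Xg^{n_0}=Xg^{n_0}$ and $K_Zg^{n_0}=Zg^{n_0}$. Put $\rho_i=2^in_0$ and $P_i=P_{[1-\rho_i,\rho_i]}$. Starting from $O_0=K_Z-\omega(K_Z)$ on $[1,n_0]$, define

$$O_i=-P_iO_{i-1}^\dagger P_i,\qquad R_i=\sum_{l=1}^i\big(O_{l-1}P_l+P_lO_{l-1}^\dagger\big).$$

By induction, $\omega(O_i)=0$ and $O_0P_i=(R_i+O_i)P_i$. Fact (F2) gives $\|O_i\|\le Ce^{-c\rho_i}$, so the Hermitian operators $R_i$ are uniformly bounded.

Let $R_i^{(x)}$ be the translate of $R_i$ centered on the bond to the left of cell $x$. With $I=[x-\rho_i,x+\rho_i]$, set

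$$p_{x,i}=j-S^z_x-R^{(x)}_i+R_i^{(x+1)},\qquad q_{x,i}=Q_I\,p_{x,i}\,Q_I .$$

Then $\sum_xp_{x,i}=N$. Equation (2) gives $\|p_{x,i}P_I\|\le2\|O_i\|$, and hence $\|p_{x,i}-q_{x,i}\|\le Ce^{-c\rho_i}$.

The difference $q_{x,i+1}-q_{x,i}$ is Hermitian, has norm at most $Ce^{-c\rho_i}$, and annihilates the MP space on $[x-\rho_{i+1},x+\rho_{i+1}]$. For the largest $i$ with $2\rho_i<L$, the remainder $N-\sum_xq_{x,i}$ is Hermitian, annihilates $\Omega_L$, and has norm at most $C\rho_ie^{-c\rho_i}$. Applying (F3) to these terms and summing, we obtain, for every $i\ge1$ with $2\rho_i<L$,

$$\pm\Big(N-\sum_xq_{x,i}\Big)\le Ce^{-c\rho_i}H^0. \tag{8}$$

Taking $i=1$ and using (F3) again proves the first inequality in (7).

Now take $\rho=\rho_i$ large and $n=\rho^3$. The operator $Y=\sum_{x=\rho+1}^{n-\rho}q_{x,i}$ acts on $[1,n]$ and annihilates $G_n$. When the $q$'s are replaced by $p$'s, only the two outermost $R$'s survive. Therefore

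$$\|[Y,S^+]+S^+\|\le C\rho+Cn^2e^{-c\rho}\le C\rho .$$

The compression $\bar Y$ of $Y$ to the rotationally invariant space $W_n$ obeys the same bound.

Let $y$ be the lowest eigenvalue of $\bar Y$ on $W_n\ominus G_n$, with unit eigenvector $v$. By (5), $\|S^+v\|\ge c\sqrt n$, whereas $\|(\bar Y-y+1)S^+v\|\le C\rho$. So $\bar Y$ has an eigenvalue within $C\rho^{-1/2}\le\frac12$ of $y-1$. The only possible eigenvalue below $y$ is zero. Hence $y\ge\frac12$.

By (6), $Y+C_nh_n\ge\frac14Q_{[1,n]}$. Sum over translates and use (8) and Lemma 2:

$$(n-2\rho)N+C_nH\ge\big(\tfrac14-C\rho^3e^{-c\rho}\big)H^0 .$$

Fixing a sufficiently large $\rho$ completes the proof of (7).

***Excitations that lower the spin.*** We first show that distant parts of a low-energy state point in the same direction. For two disjoint intervals $I,I'$ of length $n$, let $\widetilde W_n$ be the span of all *simultaneous* rotations of $G_n\otimes G_n$. Let $\tilde h_{II'}$ project onto its complement. The space $\widetilde W_n$ is the space $W_n$ of the injective matrix $g\otimes g$, so Lemma 1 applies to it with $2j$ in place of $j$.

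**Lemma 3.** *For large $n$ and any disjoint $I,I'$ of length $n$, $\tilde h_{II'}\le C_nLH$.*

The proof adapts the path argument for exclusion processes [16]. Its new ingredient is an operator that deletes a cell, which replaces the exchange of particles.

*Proof.* Let $|z\rangle=z^{\otimes2j}$ be the coherent state of an auxiliary spin $j$. By regularity there is a linear map $B$ on $n$ cells with

$$B\,g(z)^n=g(z)^{n-1}\otimes|z\rangle .$$

Let $B_x$ act on $[x+1,x+n]$, with the remaining cells renumbered consecutively. The maps $B_x$ and $B_{x+1}$ have the same target space and agree on $W_{n+1}$. Thus $\|(B_x-B_{x+1})\psi\|\le C_n\|h_{n+1}^{(x)}\psi\|$, where $h_{n+1}^{(x)}$ acts on $[x+1,x+n+1]$.

Apply $B$ on both $I$ and $I'$, and let $\Pi$ project the two auxiliary spins onto total spin $2j$. For adjacent intervals, $(1-\Pi)(B\otimes B)$ annihilates $W_{2n}$. Move $I$ next to $I'$ in at most $L$ steps. The Cauchy–Schwarz inequality and Lemma 2 give

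$$\|(1-\Pi)B_IB_{I'}\psi\|^2\le C_nL\langle\psi|H|\psi\rangle. \tag{9}$$

Now let a vector of $W_n\otimes W_n$, viewed as a bilinear functional $\ell$, be annihilated by $(1-\Pi)(B\otimes B)$. Take $p,p'\in\mathcal P_{n-1}$ and monomials $\mu,\mu'$ of degree $2j$. Since $n-1$ is regular, $\ell(p\mu,p'\mu')$ depends on $\mu,\mu'$ only through $\mu\mu'$. Letters can therefore be exchanged between the two arguments. So $\ell$ factors through setting the two spinors equal, and the vector lies in $\widetilde W_n$.

It follows that $\|\tilde h_{II'}\psi\|^2$ is bounded by $C_n$ times the sum of the left side of (9) and the expectations of $h_n$ on $I$ and $I'$. ∎

Next define, on $[1,n]$ and with $n_1=n-n_0$,

$$t=S^+_{[1,n_1]}+K_X^{\rm first}-K_X^{\rm last},\qquad w=jn_1-S^z_{[1,n_1]}-K_Z^{\rm first}+K_Z^{\rm last}.$$

The $K$'s act on the first and last $n_0$ cells. By (2), both operators annihilate $G_n$. Their translates satisfy $\sum_It_I=n_1S^+$ and $\sum_Iw_I=n_1N$. Let $F_{II'}$ be the Hermitian part of $t_I^\dagger t_{I'}+w_I^\dagger w_{I'}$.

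**Lemma 4.** *For large $n$ and disjoint $I,I'$, $F_{II'}\ge\frac12Q_I-C_n\tilde h_{II'}$.*

*Proof.* The operator $F=F_{II'}$ annihilates $G_n\otimes G_n$. By (6), it suffices to show that $\langle F\rangle\ge1$ for unit vectors $v\in\widetilde W_n\ominus(G_n\otimes G_n)$.

Put $\mathbf S=\mathbf S_I+\mathbf S_{I'}$, $\boldsymbol\Delta=\mathbf S_I-\mathbf S_{I'}$ and $\mathbf S^2=\hat J(\hat J+1)$. By (5), $k=\langle\hat J-S^z\rangle\ge\frac12$. The spin algebra gives

$$\|S^+v\|^2+\|(2jn-S^z)v\|^2=\langle(\hat J-2jn)^2\rangle+(4jn+1)k\ge4jnk,$$

$$\|\Delta^+v\|^2+\|\Delta^zv\|^2=\langle\boldsymbol\Delta^2-\hat J\rangle+k. \tag{10}$$

We claim that $\langle\boldsymbol\Delta^2-\hat J\rangle\le C$ on $\widetilde W_n$. The operator is a scalar, so it is enough to bound the left side of (10) for a unit highest-weight vector $v_0$. By (5), $v_0=v'+v''$ with $v'\in G_n\otimes G_n$ and $\|v''\|\le Cn^{-1/2}$.

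Both vectors lie in the part of $W_n\otimes W_n$ with $S^z\ge2jn-C$. There each interval has spin and $z$-projection $jn+O(1)$, so $\Delta^z$ is bounded by $C$ and $\Delta^+$ by $C\sqrt n$. Also $\|\Delta^+v'\|\le C$ by (3). This proves the claim.

The operators $t$ and $w$ differ from $S^+_{[1,n]}$ and $jn-S^z_{[1,n]}$ by $O(1)$ in norm. The polarization identity now gives

$$4\langle F\rangle\ge\big(\sqrt{4jnk}-C\big)^2-\big(\sqrt{k+C}+C\big)^2\ge4$$

for large $n$, uniformly in $k\ge\frac12$. ∎

We can now prove (4) for $r=jL-J\ge1$. By isotropy we may take a highest-weight state $\psi$, so that $S^+\psi=0$ and $N\psi=r\psi$.

Fix $n$ as in Lemmas 3 and 4, and put $\nu=\sum_{|I|=n}\langle Q_I\rangle$. By (7), $\nu\ge\langle H^0\rangle\ge cr$. For overlapping intervals, $|\langle F_{II'}\rangle|\le C\langle Q_I+Q_{I'}\rangle$. Summing over all pairs, we find

$$n_1^2r^2=\sum_{I,I'}\langle F_{II'}\rangle\ge(\tfrac12L-C)\nu-CL^3E\ge cLr-CL^3E .$$

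Hence $E\ge cr/L^2$ whenever $r\le\delta L$, for some fixed $0<\delta<j$.

For $r>\delta L$ we choose $n$ anew. By Lemma 1, the expectation of $\mathbf S_I\cdot\mathbf S_{I'}$ on $\widetilde W_n$ is at least $j^2n^2-Cn$. We have $\sum_I\mathbf S_I=n\mathbf S$, and at most $2nL$ pairs of intervals overlap. Lemma 3 therefore gives

$$(j-\delta)^2+\frac jL\ \ge\ \frac{J(J+1)}{L^2}\ \ge\ j^2-\frac Cn-C_n\Big(\frac1L+\sqrt{LE}\Big).$$

Taking first $n$ and then $L$ large yields $E\ge c/L\ge cr/(jL^2)$. This proves (b).

Since $H\Omega_L=0$, statement (a) and the lower bound in (c) follow. So does (d), where the gap is attained by $S^-\Omega_L$.

For the upper bound in (c), normalize $\Omega_L$ and put $A=\sum_xe^{2\pi ix/L}S_x^-$. The vector $A\Omega_L$ has nonzero momentum, so it is orthogonal to the ground multiplet. Its squared norm is at least $\langle[A^\dagger,A]\rangle=2jL$. Each term $h$ of $H$ commutes with the total spin of its support, so $\|hA\Omega_L\|\le C/L$. The energy of this trial state is at most $CL^{-2}$, and Theorem 2 is proved.

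***Application to the chain with alternating spins $1$ and $\frac12$.*** Here the cell contains a doublet and a quartet, and $j=\frac12$. The matrix of Ref. [5] has one bond doublet. Its three coefficients are proportional to $(u,v,1)$, where $u$ multiplies the unit matrix and the last coefficient multiplies the quartet term. The reported optimum is $u=-1.303$, $v=1.079$.

Theorem 1 shows that this ansatz contains every injective $2\times2$ matrix with spin $L/2$. The only other possibility is two bond singlets. Then $j_{12}+j_{21}=1$, so nonzero off-diagonal entries force all entries to be proportional to $|\psi_{1/2,1/2}\rangle$, which contradicts injectivity.

For $u\ne0$ the length $m=2$ is regular. To see this, contract $g(z)$ with the states of the cell. In a suitable bond basis, with $\sigma_\pm=\frac12(\sigma_x\pm i\sigma_y)$, the quartet gives

$$T_1=\xi\sigma_-,\quad T_2=\xi\sigma_z-\eta\sigma_-,\quad T_3=\xi\sigma_++\eta\sigma_z,\quad T_4=\eta\sigma_+ .$$

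The doublet gives $u\xi\,1$ and $u\eta\,1$, each plus a traceless matrix. We must show that products of two such matrices span all quadratic matrices.

The scalar ones are $T_2^2=\xi^2$, $T_3^2=\eta^2$ and $\{T_1,T_4\}=\xi\eta$. Anticommutators of traceless $2\times2$ matrices are scalar, so anticommuting with the doublet supplies all $\xi T_i$ and $\eta T_i$. Together with $[T_4,T_1]=\xi\eta\sigma_z$, these span the nine traceless quadratic matrices.

Theorem 2 thus applies to the four-cell interaction $h_4$, whose kernel consists of multiplets with spins $1,2,2,3$. The KMY variational state and its rotations span the ground space of this isotropic ferrimagnet.

***Application to the ferromagnetic AKLT chain.*** Represent a spin $S$ by homogeneous polynomials of degree $2S$ in a spinor $a$ [17], and write $(ab)=\det(a,b)$. With $j=S-1$, the partially magnetized valence bond state [9] is

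$$\prod_x(a_xa_{x+1})\,(a_xz)^{2j}.$$

It is injective, with $D=2$ and $n_0=2$. Two neighbors can have only the spins $2S-1$, $2S-2$ and $2S-3$. Let $H'$ be the sum over bonds of the projectors onto all other pair spins, with any fixed positive weights.

Maruyama and Miyahara [10] found numerically that the ferromagnetic AKLT chain has additional ground states for $S=\frac32$ and $2$, and a unique magnetization for larger $S$.

**Theorem 3.** *For every $S\ge\frac72$, statements (a)–(d) of Theorem 2 hold for $H'$.*

*Proof.* For a binary form $f$ of degree $2jn$, let $f[a_1,\dots,a_n]$ be its polarization with each argument repeated $2j$ times. The space $W_n$ consists of the polynomials

$$\prod_{x<n}(a_xa_{x+1})\sum_{i,k}(a_1)_i(a_n)_k\,f_{ik}[a_1,\dots,a_n].$$

*Regularity.* We first note that

$$\sum_i(a_1)_if_i[a_1,a_2]=0\quad\Longrightarrow\quad f_i=0. \tag{11}$$

Indeed, setting $a_1=a_2$ shows that $\sum_ib_if_i(a)=(ba)f(a)$ for some form $f$. The sum in (11) is then $\frac12(a_1a_2)$ times a polarization of $f$, so $f=0$. Applying (11) at both ends shows that a vector of $W_3$ determines its $f_{ik}$. Hence $m=3$ is regular.

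*Three sites.* Consider highest-weight states of spin $3S-K$. They have orthonormal bases $e_k$ and $e'_k$, in which the first and second pair, respectively, has spin $2S-k$. The index runs from $k_-=\max(0,K-2S)$ to $\min(K,4S-K)$.

The operator $T=(\mathbf S_2+\mathbf S_3)^2$ has strictly decreasing eigenvalues $\lambda_k$ on the $e'_k$. By the three-term recurrence for $6j$ symbols [18], it is tridiagonal in the $e_k$, with nonzero off-diagonal elements. Thus all weights $\pi_k=|\langle e_k'|e_{k_-}\rangle|^2$ are positive. A zero-energy state has the form $p(T)e_{k_-}$, where $\deg p\le3-k_-$ and $p(\lambda_k)=0$ for $k\notin\{1,2,3\}$.

If $k_-\ge1$, there are $2S-3-k_-$ prescribed zeros. For $2S\ge7$ this exceeds the degree, so $p=0$.

If $k_-=0$, there is the further condition $\sum_k\pi_kp(\lambda_k)=0$. The polynomial with exactly the prescribed zeros has constant sign at $k=1,2,3$, so this condition is independent of the others for $1\le K\le5$. The numbers of solutions for $K=0,\dots,5$ are therefore $0,0,1,2,1,0$, and there are none for larger $K$. The kernel has four multiplets and contains $W_3$, so it equals $W_3$.

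*Eight sites.* A zero-energy state on sites $0,\dots,7$ has no pair spin $2S$. It therefore equals $\phi\prod_x(a_xa_{x+1})$ for a polynomial $\phi$. The three-site result gives

$$(a_0a_1)\,\phi\,(a_3a_4)=\sum_{i,k}(a_1)_i(a_3)_kf_{ik}[a_1,a_2,a_3],$$

where the $f_{ik}$ depend polynomially on the other spinors.

Put $\chi_k=\sum_i(a_0)_if_{ik}$. Setting $a_1=a_0$ and using (11), we get $\chi_k[a_0,\cdot,\cdot]=0$. This means that the form $\chi_k(a)$ of degree $6j$ is divisible by $(a_0a)^{4j+1}$. Its degree in $a_0$ is at most $2j+3<4j+1$, so $\chi_k=0$.

Likewise $\sum_k(a_4)_kf_{ik}=0$. Both determinants can then be cancelled, leaving $\phi=f[a_1,a_2,a_3]$. The same holds for every consecutive triple of inner sites, so $\phi$ is totally symmetric in the $12j$ spinor indices of sites $1,\dots,6$. The state thus lies in $W_6$ on these sites.

It follows that $H_6\le CH'$. The reverse bound $H'\le CH_6$ holds because the terms of $H'$ annihilate $W_6$. Theorem 2 now applies. ∎

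***Summary.*** Equation (1) describes all injective MP states of definite total spin. Each of them with $j>0$ generates the only ground multiplet of an isotropic finite-range chain, with a magnetization plateau and a gap of order exactly $L^{-2}$. This covers the KMY state and the ferromagnetic AKLT chain with $S\ge\frac72$. Our argument leaves the nearest-neighbor cases $S=\frac52$ and $3$ open. The spectral results concern parent Hamiltonians and give no new estimate for the Heisenberg chain itself.
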